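# Feynman semigroups are normal for arbitrary masses and lightlike legs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the semigroup of the Lee–Pomeransky polynomial is saturated, and hence Cohen–Macaulay, for every connected Feynman graph, every pattern of massive and massless edges, and every pattern of lightlike and off-shell external legs. We assume only that the multi-particle invariants are nonzero and that mass terms do not cancel momentum terms. Neither assumption can be omitted. This settles the general case left open by Walther and extends it to massless on-shell scattering at all loop orders. The main ingredient is a new packing theorem for spanning forests with two components.

## 1. Introduction

Let $G=(V,E)$ be a connected multigraph with masses $m_e\ge0$ and external legs $1,\dots,n$. Leg $i$ is attached to a vertex and carries a momentum $p_i$ in a real or complex vector space with a quadratic form $p\mapsto p^2$. We assume $\sum_i p_i=0$ and write $p_I=\sum_{i\in I}p_i$.

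A *2-forest* is a spanning forest $F$ with two components. Let $I(F)$ be the set of legs on one of them. Summing over spanning trees $T$ and 2-forests $F$, put

$$\mathcal U=\sum_T x^{E\setminus T},\qquad \mathcal F=\mathcal U\sum_e m_e^2x_e-\sum_F p_{I(F)}^2\,x^{E\setminus F},$$

$$A=\{(1,a):a\in\operatorname{Supp}(\mathcal U+\mathcal F)\}\subset\mathbb Z\times\mathbb Z^E .$$

We call $A$ *saturated* if $\mathbb NA=\mathbb R_{\ge0}A\cap(\mathbb Z\times\mathbb Z^E)$. In that case $\mathbb K[\mathbb NA]$ is normal and Cohen–Macaulay over every field $\mathbb K$ [Ho]. The GKZ system $H_A(\beta)$ then has rank equal to the normalized volume of $A$ for every $\beta\in\mathbb CA$ [MMW].

As in [W], we use the following hypothesis.

**(NC)** No monomial cancels between the two summands of $\mathcal F$.

### Previous results

- Tellander and Helmer [TH] proved saturation when all edges are massive, and when all edges are massless and every vertex has an off-shell leg.
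- Walther [W] treated 2-connected graphs satisfying (NC) with $p_I^2\neq0$ for every nonempty proper $I$. He proved saturation when all edges are massless, and when every 2-forest contributes a monomial. He left general masses open.
- At one loop, Dlapa, Helmer, Papathanasiou and Tellander [DHPT] gave a normality criterion that includes on-shell legs. Michaelsen and Tellander [MT] characterized the Cohen–Macaulay property for massive one-loop graphs and gave a sufficient condition for general one-loop graphs.

To my knowledge, these are the strongest results available. Beyond one loop they cover neither general masses nor massless graphs with lightlike legs.

### New results

**Theorem 1.** *Assume (NC), and assume*

$$p_I^2\ne0\quad\text{whenever } 2\le |I|\le n-2. \tag{K}$$

*Then $A$ is saturated.*

There is no restriction on the graph, on the set of massive edges, or on the set of legs with $p_i^2=0$. Theorem 1 contains both of Walther's main theorems and his open general case.

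Lightlike legs need a new method. The proofs in [TH, W] rest on matroid polytopes, but already the on-shell box has $\mathcal F=-s\,x_1x_3-t\,x_2x_4$, whose support is not a matroid. We use the following packing theorem instead.

Place finitely many distinguishable *marks* on the vertices, allowing several marks on one vertex. Call a 2-forest *good* if each component carries at least two marks. For a multigraph $H$, let $NH$ be obtained by replacing each edge with $N$ parallel copies.

**Theorem 2.** *Let $0\le j\le k$ and $N\ge1$ be integers. If the edges of $NH$ can be partitioned into $N(k-j)$ spanning trees and $Nj$ good 2-forests, then the edges of $H$ can be partitioned into $k-j$ spanning trees and $j$ good 2-forests.*

When no nonzero partial sum is lightlike, a short argument gives more and allows partial sums to vanish.

**Theorem 3.** *Assume (NC), and assume that $p_I^2=0$ only when $p_I=0$. Then $\operatorname{Supp}(x_0\mathcal U+\mathcal F)$ is the set of all lattice points of an integral generalized permutahedron. Consequently $A$ is saturated and has a regular unimodular triangulation.*

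The hypotheses of Theorem 3 hold for all Euclidean momenta, however exceptional, and for all masses. For generic kinematics, the generalized permutahedron property of the Newton polytopes goes back to Schultka [Schu]. For exceptional Euclidean momenta it was conjectured for $\operatorname{Newt}\mathcal F$ in [BMT]. Unimodular triangulations were conjectured by Klausen [K].

Section 3 deduces Theorem 1 from Theorem 2. Sections 4–6 prove Theorem 2, and Section 7 proves Theorem 3.

## 2. Tools

For an edge set $R$, let $\operatorname{rk}R$ be the size of a largest forest in $R$. Besides Hall's theorem, Menger's theorem and the integrality of network flows, we use three published results.

**Nash-Williams [NW].** A multigraph is a union of $k$ forests if and only if every nonempty vertex set $X$ spans at most $k(|X|-1)$ edges.

**Edmonds [E2].** Let $S_1,S_2$ be nonempty vertex sets of a digraph. Suppose every nonempty vertex set $X$ is left by at least $\#\{i:X\cap S_i=\emptyset\}$ arcs. Then there are two arc-disjoint spanning forests such that, in the $i$-th, the vertices of $S_i$ have out-degree 0 and all other vertices have out-degree 1.

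**Iwata–Murota [IM]** (see also [HI, §2]). Let $C=(x_{\alpha\beta}C_{\alpha\beta})$ be a block matrix with $\nu$ block columns. Here the $C_{\alpha\beta}$ are rational $2\times2$ matrices and the $x_{\alpha\beta}$ are independent indeterminates. Then

$$\operatorname{rank}C=\min\Big(2\nu-\sum_\beta\dim Z_\beta+\sum_\alpha\dim\sum_\beta C_{\alpha\beta}Z_\beta\Big),$$

where the minimum is over all families of subspaces $Z_\beta\subseteq\mathbb Q^2$.

We also need two elementary lemmas. The first is the exchange argument from matroid partitioning [E1].

Take edge-disjoint forests $F_1,\dots,F_k$ on $V$ and one further edge, called the *spare*. A *move* chooses a forest $F_i$ containing a path between the ends of the spare, and swaps the spare with an edge of that path. Moves preserve the vertex sets of the components of every $F_i$. Let $R$ be the set of edges that are spare after some sequence of moves, possibly empty.

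**Lemma 4.** *Either some edge of $R$ joins two components of some $F_i$, or $|R|>k\operatorname{rk}R$.*

*Proof.* Suppose the first alternative fails. In every reachable state, each $F_i$ contains a path between the ends of the spare, and this path lies in $R$. Hence moves preserve the components of $(V,F_i\cap R)$, and every edge of $R$ has both ends in one such component. So $|F_i\cap R|=\operatorname{rk}R$ for each $i$. The spare is one more element of $R$. ∎

**Lemma 5.** *Take four arc-disjoint directed paths, each running from a vertex of in-degree 0 to a vertex of out-degree 0. Their union contains four arc-disjoint paths, with the same multisets of first and last vertices, grouped into two pairs as follows. A vertex on $\ell$ old paths lies on at most $\ell$ new paths, and on at most $\lceil \ell/2\rceil$ paths of each pair.*

*Proof.* Add a common source and a common sink, and split each vertex into an arc. The paths define an integer flow $\varphi$ of value 4. By integrality there is an integer flow $\varphi'$ of value 2 with $\lfloor\varphi/2\rfloor\le\varphi'\le\lceil\varphi/2\rceil$. The flow $\varphi-\varphi'$ obeys the same bounds. Decompose both flows into paths and cycles, and discard the cycles. ∎

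## 3. Masses, and the deduction of Theorem 1

Let $\mathcal S$ be any family of 2-forests of $G$ in which membership depends only on the partition of $V$ into components. For $M\subseteq E$ put

$$B_M=\{\mathbf 1_T\}\cup\{\mathbf 1_F:F\in\mathcal S\}\cup\{\mathbf 1_T-\mathbf 1_e:e\in M\},$$

where $T$ runs over all spanning trees.

Take $M$ to be the set of massive edges and $\mathcal S=\{F:p_{I(F)}^2\ne0\}$. Under (NC), the lattice automorphism $(k,a)\mapsto(k,k\mathbf 1_E-a)$ carries $A$ to $\{1\}\times B_M$. So the next result reduces the problem to the massless case, for arbitrary kinematics.

**Proposition 6.** *If $\{1\}\times B_\emptyset$ is saturated, then so is $\{1\}\times B_M$ for every $M\subseteq E$.*

*Proof.* Let $(k,h)$ be a lattice point of the cone over $\{1\}\times B_M$. Write $h(\gamma)=\sum_{e\in\gamma}h_e$. The integer $j=k(|V|-1)-h(E)$ lies in $[0,k]$. Clearing denominators gives $N\ge1$ and $\mu\in\mathbb N^E$, supported on $M$, such that

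$$Nh+\mu\ \text{ is a sum of $Nk$ elements of } B_\emptyset. \tag{1}$$

Conversely, (1) and $j\le k$ imply that $(k,h)$ lies in the cone. Indeed, the sum contains $N(k-j)+\mu(E)$ trees, so the units of $\mu$ can be subtracted from distinct trees.

We show by induction on $j$ that $h$ is a sum of $k$ elements of $B_M$. If $\mu=0$, as is forced when $j=0$, this is the hypothesis. Otherwise fix $e$ with $\mu_e>0$. By (1) and integrality,

$$h(\gamma)+1\le k\operatorname{rk}\gamma\qquad\text{whenever } e\in\gamma\subseteq E. \tag{2}$$

We claim that $\mu$ can be chosen with $\mu_e\ge N$. Suppose $\mu_e<N$. Regard the summands in (1) as edge-disjoint forests in the multigraph with multiplicities $Nh+\mu$, and take a new copy of $e$ as the spare.

If an edge of $R$ joins two components of a forest, make it spare and add it to that forest, which becomes a tree. If an edge of $R$ is a copy of some $f\neq e$ with $\mu_f>0$, make it spare and discard it. Moves preserve $\mathcal S$, so in either case we obtain (1) with $\mu_e$ increased by one.

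If neither case occurs, let $\gamma\subseteq E$ consist of the edges having a copy in $R$. Lemma 4 and (2) give

$$Nk\operatorname{rk}\gamma<|R|\le Nh(\gamma)+\mu_e+1\le N(h(\gamma)+1)\le Nk\operatorname{rk}\gamma .$$

This contradiction proves the claim.

Now (1) holds for $h+\mathbf 1_e$, with $\mu-N\mathbf 1_e$ in place of $\mu$. By induction, $h+\mathbf 1_e$ is a sum of $k$ elements of $B_M$. Exactly $k-j+1\ge1$ of them are trees. Subtract $\mathbf 1_e$ from one of these. ∎

**Proof of Theorem 1 from Theorem 2.** Give each leg with $p_i^2=0$ one mark, and each other leg two marks. By (K) and momentum conservation, $p_I^2=0$ exactly when $I$ or its complement is empty or is a single leg with $p_i^2=0$. So $\mathcal S$ is the family of good 2-forests.

By Proposition 6 we may assume $M=\emptyset$. Let $(k,h)$ be a lattice point of the cone, and let $H$ be the multigraph with multiplicities $h$. Some $NH$ is partitioned into $Nk$ spanning trees and good 2-forests. The number of 2-forests is $Nj$, where $j=k(|V|-1)-h(E)$. Theorem 2 writes $h$ as a sum of $k$ elements of $B_\emptyset$. ∎

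## 4. Packing with cycles allowed

### 4.1. Reduction to $j=k$

In Theorem 2 we may assume that $k\ge1$ and that there are at least four marks. The latter is automatic if $j>0$, and marks are irrelevant if $j=0$. Write $v(s)$ for the vertex carrying the mark $s$.

Choose two marks $s,t$ and move them to new vertices $a,b$. Add $j$ edges from $a$ to the old position of $s$, $j$ edges from $b$ to the old position of $t$, and $k-j$ edges $ab$. Call the result $H^+$.

Adding $ab$ to a spanning tree of $H$ gives a good 2-forest of $H^+$. So does adding the two pendant edges to a good 2-forest of $H$. Thus $NH^+$ is partitioned into $Nk$ good 2-forests.

Conversely, suppose $H^+$ is partitioned into $k$ good 2-forests. The vertices $a,b$ have degree $k$ and carry one mark each, so they are leaves in every forest. The $k-j$ forests containing an edge $ab$ restrict to spanning trees of $H$. The others restrict to good 2-forests of $H$.

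**We therefore assume from now on that $NH$ is partitioned into $Nk$ good 2-forests.** Then $H$ has $k(|V|-2)$ edges, and

$$|R|\le k\operatorname{rk}R\qquad\text{for all }R\subseteq E(H). \tag{3}$$

Call a spanning subgraph *admissible* if exactly two of its components are trees, each of these carries at least two marks, and every other component has exactly one cycle. In this section we partition $H$ into $k$ admissible subgraphs. Sections 5 and 6 remove the cycles.

### 4.2. Routings

A *routing* is an orientation of $H$ together with $2k$ arc-disjoint directed paths, possibly of length zero. Each path comes with two distinct marks: a *start* on its first vertex and a *finish* on its last vertex. We require

$$\operatorname{outdeg}(v)+\#\{\text{paths with last vertex }v\}=k\qquad(v\in V). \tag{4}$$

Reversing a path, and interchanging its start and finish, preserves (4). Call an arc *unused* if it lies on no path. By (4),

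$$\#\{\text{unused arcs leaving }v\}+\#\{\text{paths containing }v\}=k. \tag{5}$$

**Lemma 7.** *A routing exists.*

*Proof.* Choose pairwise independent linear forms $\lambda_s$ on $\mathbb Q^2$, one for each mark. This device for forcing distinct ends comes from the matroid-parity treatment of Mader's disjoint paths by Lovász and Schrijver; see [Schr].

Define a block matrix $C$ as follows. Its *column nodes* are the pairs $(v,c)$ with $v\in V$ and $1\le c\le k$. It has two kinds of row nodes.

- An *edge node* $e\in E(H)$ has the identity block at each $(v,c)$ with $v$ an end of $e$.
- A *mark node* $(s,c)$ has the block with rows $\lambda_s$ and $0$ at $(v(s),c)$.

All other blocks are zero. Each block is multiplied by its own indeterminate.

*The columns are independent.* Given subspaces $Z_\beta$, put $Y_\alpha=\sum_\beta C_{\alpha\beta}Z_\beta$. Fix a good 2-forest $F$ and an index $c$, and consider

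$$\bigoplus_v Z_{(v,c)}\longrightarrow\bigoplus_{e\in F}Y_e\oplus\bigoplus_sY_{(s,c)},\qquad z\longmapsto\big((z_u-z_v)_{uv\in F},\ (\lambda_s(z_{v(s)}))_s\big).$$

A kernel vector is constant on each component of $F$ and is killed there by two independent forms. So the map is injective. Sum the resulting dimension inequalities over the $Nk$ given forests and over all $c$. Every node is counted $Nk$ times, so $\sum\dim Z_\beta\le\sum\dim Y_\alpha$. By the Iwata–Murota theorem, $C$ has rank $2k|V|$.

*Extracting paths.* By (3) and Hall's theorem, the edge nodes can be matched to distinct adjacent column nodes. Hence their $2k(|V|-2)$ rows are independent. Extend them by $4k$ nonzero rows from mark nodes to a nonsingular square matrix.

Choose a monomial occurring in its determinant. Its exponents define a bipartite multigraph in which the column nodes and edge nodes have degree 2, and the chosen mark nodes have degree 1. This multigraph is a disjoint union of cycles, possibly of length two, and $2k$ paths between mark nodes.

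The matrix remains nonsingular when all indeterminates absent from the monomial are set to zero. If both ends of a path belonged to the same mark $s$, suitable nonzero vectors of $\ker\lambda_s$ on its column nodes would form a kernel vector. So the two marks are distinct.

Traverse each path and each cycle in one direction. Orient every edge of $H$ away from the vertex of the column node preceding it. Every column node either precedes an edge node or is the last column node of a path. This gives (4).

For consecutive nodes $(u,c),e,(v,c')$, either $u=v$ or $e$ is directed from $u$ to $v$. So each of the $2k$ paths yields a directed trail between its marks. These trails are arc-disjoint, and we shorten them to paths. ∎

### 4.3. Pairing the paths

**Lemma 8.** *Let $\Lambda$ be a loopless multigraph with $2k$ edges and maximum degree at most $k$. Suppose that some three vertices span exactly $k$ edges, or that no three vertices span more than $k$ edges. Then the edges split into $k$ pairs of vertex-disjoint edges.*

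*Proof.* Write $d$ for degrees and $w$ for edge multiplicities. We use induction on $k$.

Suppose $\{a,b,c\}$ spans exactly $k$ edges. The number of edges leaving this triple at $a$ is $d(a)-w(ab)-w(ac)\le w(bc)$. Pair them with copies of $bc$, and do the same at $b$ and $c$. The remaining outside edges avoid the triple, and can be paired with the remaining inside edges.

Now suppose every triple spans fewer than $k$ edges. If $d(a)=k$ for some $a$, match the $k$ edges at $a$ with the other $k$ edges by Hall's theorem. To check Hall's condition, take a set of edges at $a$ and consider their other ends.

- If $b$ is the only other end, there are $k-d(b)+w(ab)\ge w(ab)$ possible partners.
- If the other ends are $b$ and $c$, there are $k-w(bc)\ge w(ab)+w(ac)$ possible partners.
- If there are at least three other ends, all $k$ edges are possible partners.

Finally, suppose also that all degrees are less than $k$. Two disjoint edges exist, since pairwise intersecting edges lie in a star or a triangle. Remove them and apply induction. ∎

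**Lemma 9.** *There is a routing whose paths split into $k$ pairs, each pair having four distinct marks.*

*Proof.* Given a routing, let $\Lambda$ be the multigraph on the marks with one edge joining the start and finish of each path. By (5), its degrees are at most $k$. By Lemma 8, we need only treat the case where some triple $\Delta$ spans more than $k$ edges.

Fix a mark $t\notin\Delta$. Then $d(t)<k$. Reverse paths so that all $d(t)$ paths having $t$ as a mark start at $t$, and call these the *$t$-paths*. Let $J$ be the set of vertices reachable from $v(t)$ by moving forwards along unused arcs and backwards along arcs of $t$-paths.

Suppose $J$ meets no other path. Then every arc leaving $J$ lies on a $t$-path, and no $t$-path enters $J$. So each $t$-path either ends in $J$ or leaves it exactly once. Summing (4) over $J$ shows that $J$ spans $k|J|-d(t)>k(|J|-1)$ edges. This contradicts (3).

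Thus $J$ contains a vertex $x$ of another path $Q$. Augment the flow formed by the $t$-paths along a route from $v(t)$ to $x$. We obtain $d(t)+1$ arc-disjoint paths from $v(t)$, ending at the old last vertices and at $x$. They use only unused arcs and arcs of $t$-paths.

Continue the path ending at $x$ along $Q$, shorten it to a path, and let it replace $Q$. The orientation and the finishes are unchanged, so this is again a routing. In $\Lambda$, one end of one edge has moved to $t$.

This step raises $d(t)$ by one. It lowers the number of edges spanned by $\Delta$ by zero or one. It can be repeated as long as that number exceeds $k$, so the number eventually equals $k$. Now apply Lemma 8. ∎

**Lemma 10.** *The edges of $H$ can be partitioned into $k$ admissible subgraphs.*

*Proof.* In a paired routing as in Lemma 9, a *collision* is a pair together with a vertex lying on both of its paths. Choose a paired routing with the fewest collisions.

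Suppose a pair has a collision at $v$. By (5), another pair avoids $v$. These two pairs define two matchings on the marks, and the union of two matchings is bipartite. After reversing some of the four paths, no mark is both a start and a finish among them.

Treat their marks as new vertices, extend each of the four paths by a new arc at both ends, and apply Lemma 5. Each mark lies on at most two old paths, so each new pair has four distinct marks. We obtain another paired routing.

For these two pairs, a vertex on at most two of the old paths now has no collision. A vertex on three had one collision and now has at most one. A vertex on four had two and now has at most two. The collision at $v$ has disappeared, contradicting minimality.

So each pair consists of vertex-disjoint paths. By (5), the number of unused arcs leaving $v$ equals the number of pairs avoiding $v$. Give one such arc to each of those pairs.

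In each resulting subgraph, the last vertices of the two paths have out-degree 0, and all other vertices have out-degree 1. Hence the two paths lie in distinct tree components, and every other component has exactly one cycle. ∎

## 5. Rearranging two admissible subgraphs

A *network* is a digraph $D$ on $W\sqcup\{\sigma_1,\sigma_2,\tau_1,\tau_2\}$, with loops allowed, such that:

- each $\sigma_i$ has out-degree 2 and in-degree 0;
- each $\tau_i$ has in-degree 2 and out-degree 0;
- each vertex of $W$ has out-degree 2;
- there are four arc-disjoint directed paths from $\{\sigma_1,\sigma_2\}$ to $\{\tau_1,\tau_2\}$.

The vertices $\sigma_i,\tau_i$ are the *terminals*. The four paths necessarily use every arc at a terminal. An edge is *inner* if both its ends lie in $W$.

A *splitting* is a partition of the undirected edges into two spanning subgraphs with the following properties. In each subgraph, every terminal is a leaf. Two components are trees, each containing one $\sigma$ and one $\tau$. Every other component has exactly one cycle.

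A splitting is *optimal* if the ranks of its two sets of inner edges have the largest sum possible among **all** partitions of the inner edges into two sets.

**Lemma 11.** *Every network has an optimal splitting.*

*Proof.* We use induction on $|W|$. The case $W=\emptyset$ is included in Case 3.

**Case 1: some $X\subseteq W$ with $|X|\ge2$ has two edge-disjoint spanning trees $T_1,T_2$.**

Delete these trees and identify $X$ to a single vertex. Its out-degree is $2|X|-2(|X|-1)=2$. The four paths give trails, which we shorten to paths. So the result is a smaller network.

Take an optimal splitting of it and add $T_i$ to the $i$-th subgraph. This is a splitting of $D$, and the rank sum has grown by $2(|X|-1)$. Identifying $X$ lowers the rank of any edge set by at most $|X|-1$, so the splitting is optimal.

From now on, assume Case 1 does not apply. Then

$$\text{every $X\subseteq W$ with $|X|\ge2$ spans at most $2|X|-3$ non-loop edges.} \tag{6}$$

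Indeed, in a minimal counterexample $X$, any $2|X|-2$ of its non-loop edges would form two spanning trees by Nash-Williams' theorem. It now suffices to find a splitting whose only cycles are loops, since such a splitting is optimal.

**Case 2: some $w\in W$ is entered by at most one non-loop arc.**

We use a Henneberg-type reduction. Let $b,c$ be the two arcs with tail $w$.

If no non-loop arc enters $w$, then none of the four paths meets $w$. Delete $w,b,c$.

Otherwise let $a=(u,w)$ be the entering arc. If $a$ lies on one of the four paths, choose the names so that $b$ is the next arc of that path. Delete $w,a,b,c$, and add an arc $a'$ from $u$ to the head of $b$. If $b$ is a loop, let $a'$ be a loop at $u$ instead; in that case $a$ is on no path, so $u\in W$. By (6) there are no parallel non-loop inner edges, so $a'$ is a loop only if $b$ is.

In both situations we obtain a smaller network. By (6), each nonempty set $X$ of its nonterminal vertices spans at most $2|X|-2$ non-loop edges. By induction and Nash-Williams' theorem, it has a splitting whose only cycles are loops.

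In the first situation, give $b$ to one subgraph and $c$ to the other. In the second, replace $a'$ by $a$ and $b$, and give $c$ to the other subgraph. Each change adds a leaf, adds an isolated loop, subdivides a non-loop edge, or moves a loop to a new pendant vertex. So we obtain a splitting of $D$ whose only cycles are loops.

**Case 3: every vertex of $W$ is entered by at least two non-loop arcs.**

Exactly $2|W|$ arcs have their head in $W$. Hence there are no loops, and every vertex of $W$ has degree 4. By (6), at least six edges leave each $X\subseteq W$ with $|X|\ge2$.

A *linkage* is a pair of vertex-disjoint undirected paths from $\{\sigma_1,\sigma_2\}$ to $\{\tau_1,\tau_2\}$. Every vertex lies on at most two of the four directed paths, so Lemma 5 gives two edge-disjoint linkages $L_1,L_2$. Now forget the orientation. Call a linkage $L$ *nonseparating* if every component of $D-E(L)$ contains a terminal.

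*Claim. With $L_2$ fixed, $L_1$ can be replaced by a nonseparating linkage that is edge-disjoint from $L_2$.*

We use the extremal argument familiar from proofs of Tutte's theorem on nonseparating paths. Let $n_0$ be the total number of vertices in the components of $D-E(L_1)$ that contain terminals. Let $n_1\ge n_2\ge\cdots$ be the orders of the other components. Among linkages edge-disjoint from $L_2$, choose $L_1$ to maximize $(n_0,n_1,\dots)$ lexicographically.

Suppose there is a component without terminals, and let $B$ be a smallest one. It contains no edge of $L_2$, since both paths of $L_2$ reach terminals in $D-E(L_1)$. In $B$, the vertices of $L_1$ have degree 2 and all other vertices have degree 4. So $B$ is Eulerian and has at least two vertices.

At least six edges leave $V(B)$, and all of them lie in $L_1$. Hence one path $P$ of $L_1$ leaves $B$ at a vertex $x$, along an edge $g$, and later returns at a vertex $y$. Let $P'$ be the other path of $L_1$.

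The graph $(L_1-g)\cup B$ contains a linkage. Otherwise, by Menger's theorem, a single vertex $z$ meets all its $\sigma$–$\tau$ paths. Then $z$ lies on $P'$, and hence not on $P$. If $z\in B$, it has degree 2 there, so an Euler tour shows that $B-z$ is connected. Following $P$ to $x$, then $B-z$ to $y$, and then $P$ again avoids $z$. This is a contradiction.

The new linkage is edge-disjoint from $L_2$. Its complement contains $g$ and every old component other than $B$. So all those components remain connected, and one of them gains the vertex $x$. Since $B$ was last in the ordering, $(n_0,n_1,\dots)$ increases lexicographically. This contradiction proves the claim.

Apply the claim to $L_1$ and then to $L_2$, so that both are nonseparating. The graph $D_0=D-E(L_1)-E(L_2)$ has even degrees. Give it an Eulerian orientation. The out-degree of a vertex then equals the number of linkages avoiding it. We check Edmonds' condition for $S_i=V(L_i)$ and a nonempty set $X$.

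- If $X$ avoids both linkages, at least four edges leave it, all in $D_0$. So at least two arcs leave it.
- If $X$ avoids $L_2$, it contains no terminal. Since $L_1$ is nonseparating, an edge outside $L_1$ leaves $X$. This edge is in $D_0$, so at least one arc leaves $X$. The same holds with the indices exchanged.

Edmonds' theorem gives two forests, which by the out-degree count use all of $D_0$. The union of $L_i$ with the $i$-th forest is a spanning forest with two components, one for each path of $L_i$. These two unions form a splitting without cycles. ∎

**Corollary 12.** *Let $H_1,H_2$ be edge-disjoint admissible subgraphs. Among all partitions of their union into two edge sets, the largest rank sum is attained by a partition into two admissible subgraphs.*

*Proof.* Choose two marks in each of the four tree components. This gives two matchings on the marks. Their union is bipartite, so we can label the chosen marks as starts or finishes with one of each in every chosen pair.

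Orient each tree towards its finish. Orient the other components so that every vertex has out-degree 1. For $i,r\in\{1,2\}$, add an arc from $\sigma_r$ to the start of the $r$-th tree of $H_i$, and an arc from its finish to $\tau_r$. This is a network with $W=V$.

Take an optimal splitting and delete the terminals. Each tree component carries a start and a finish, and these are distinct marks. So both subgraphs are admissible. ∎

## 6. Proof of Theorem 2

By Lemma 10, $H$ has a partition into admissible subgraphs $H_1,\dots,H_k$. Choose one with the fewest cycles. Every admissible subgraph has $|V|-2$ edges, so this choice maximizes $\sum_i\operatorname{rk}H_i$. We show that there are no cycles.

Suppose $H_1$ has a component with a cycle, and let $B$ be its vertex set. Remove one edge from every cycle of every $H_i$, obtaining forests $F_i$. Make the edge removed from the chosen component the spare, and set the other removed edges aside.

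By (3) and Lemma 4, some sequence of moves ends with a spare that joins two components of some $F_i$. Follow this sequence. Whenever the spare has both ends in $B$, we can add it to $F_1$ and restore the edges set aside. This gives an admissible partition with the minimum number of cycles.

Suppose that at some such stage, the path in one of the forests between the ends of the spare leaves $B$. Swap the spare for an edge $g$ of that path with exactly one end in $B$. Add $g$ to $F_1$ and restore the edges set aside. The tree on $B$ is now attached to another component of the first subgraph. The partition is admissible and has fewer cycles, a contradiction.

Hence every spare in the sequence has both ends in $B$. At the end we have an admissible partition with the minimum number of cycles, in which an edge $f$ on a cycle of $H_1$ joins two components of some $H_i$ with $i\neq1$.

Transferring $f$ from $H_1$ to $H_i$ increases $\operatorname{rk}H_1+\operatorname{rk}H_i$. By Corollary 12, $H_1\cup H_i$ then has an admissible partition with a larger rank sum. This contradicts our choice.

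So $H_1,\dots,H_k$ are good 2-forests. This proves Theorem 2, and with it Theorem 1. ∎

## 7. Proof of Theorem 3

Subdivide each massive edge $e$ by a new vertex $w_e$, obtaining a graph $G'$, and fix an end $u_e$ of $e$. Let $\delta_v$ be the unit vector of a vertex $v$, and let $v_i$ be the vertex of leg $i$. For a generic linear form $\ell$ and generic scalars $\varepsilon_e$, put

$$q=\sum_i\ell(p_i)\,\delta_{v_i}+\sum_{m_e\neq0}\varepsilon_e(\delta_{w_e}-\delta_{u_e}).$$

The sum of $q$ over a vertex set $S$ is nonzero exactly when the momentum entering $S$ is nonzero or $S$ separates some $w_e$ from $u_e$.

Consider the matroid represented by the vectors $\delta_u-\delta_v$ for $uv\in E(G')$, together with $q$ as an element $0$. Its bases are the spanning trees of $G'$ and the sets $F'\cup\{0\}$, where $F'$ is a 2-forest on whose components $q$ has nonzero sum.

Let $\pi$ add the two coordinates belonging to each subdivided edge. Apply $\pi$ to the indicator vectors of the complements of the bases.

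- Spanning trees give the monomials of $x_0\mathcal U$.
- The 2-forests isolating $w_e$ give the monomials $x_e\,x^{E\setminus T}$ with $e\notin T$.
- Every other 2-forest of $G'$ comes from a 2-forest $F$ of $G$ by attaching each $w_e$ with $e\notin F$ to an end of $e$. Some choice of attachments gives a basis exactly when $p_{I(F)}\neq0$ or a massive edge joins the components of $F$. By hypothesis, this is exactly when $x^{E\setminus F}$ occurs in $\mathcal F$.

So $\operatorname{Supp}(x_0\mathcal U+\mathcal F)$ is the image under $\pi$ of the vertices of the dual matroid polytope $P$. The edges of $P$, and hence those of $\pi(P)$, are parallel to differences of unit vectors. Thus $\pi(P)$ is an integral generalized permutahedron.

Let $y$ be a lattice point of $\pi(P)$. Then $P\cap\pi^{-1}(y)$ is a nonempty intersection of $P$ with the base polytope of a partition matroid. The intersection of two matroid base polytopes has integral vertices [Schr, Ch. 41], so $y$ belongs to the support.

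Finally, every integral generalized permutahedron has a regular unimodular triangulation [BL], and this implies saturation. Since $x_0\mathcal U+\mathcal F$ is homogeneous, forgetting the exponent of $x_0$ identifies its support with that of $\mathcal U+\mathcal F$ by an affine lattice isomorphism. ∎

## 8. The hypotheses of Theorem 1 cannot be omitted

Without (NC), the massive bubble can fail to be normal, and the massive sunset can fail to be Cohen–Macaulay [W, §5].

For (K), take the massless hexagon in $\mathbb R^{1,3}$ with momenta $p_i=y_{i+1}-y_i$, indices modulo 6. Choose distinct points $y_1,y_3,y_5$ of the form $(0,\cos\theta,\sin\theta,0)$, and distinct points $y_2,y_4,y_6$ of the form $(\cosh\eta,0,0,\sinh\eta)$. For $i\ne j$, we have $(y_i-y_j)^2=0$ exactly when $i$ and $j$ have opposite parity. So the monomials of $\mathcal F$ are

$$x_1x_3,\quad x_3x_5,\quad x_1x_5,\quad x_2x_4,\quad x_4x_6,\quad x_2x_6 .$$

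The point $(3;1,1,1,1,1,1)$ is half the sum of these six generators, and it lies in $\mathbb ZA=\mathbb Z^7$. It is not in $\mathbb NA$, because two disjoint triangles have no perfect matching. This is an instance of the odd cycle obstruction of Ohsugi and Hibi [OH].

Theorem 1 does not cover massive on-shell conditions $p_i^2=m_e^2>0$ when they violate (NC). I also do not know whether the polytopes with lightlike legs always have unimodular triangulations.
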